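\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}P}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Embedded Hamiltonian-minimal Lagrangian tori in $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this work, we study embedded Hamiltonian-minimal Lagrangian tori in $\CP^n$ and $\C^n$ and their Hamiltonian isotopy classes. The cases $n=2$ and $n\ge3$ turn out to be very different.

Following Oh \cite{O}, we call a Lagrangian submanifold Hamiltonian-minimal (an {\bf HML}-submanifold) if it is a critical point of the volume under Hamiltonian deformations. In $\C^n$ and $\CP^n$ this means that its Lagrangian angle is harmonic. The basic examples are the tori
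$$
 T(p)=\{|z_1|^2=p_1,\dots,|z_N|^2=p_N\}\subset\C^N,\qquad p_j>0,
$$
and, for $\sum p_j=1$, their images $T[p]\subset\CP^{N-1}$ under the Hopf projection. These tori, and the tori congruent to them, are called {\it homogeneous}. They are flat.

Immersed {\bf HML}-tori in $\CP^2$ are described by an integrable system. H\'elein and Romon \cite{HR} and Ma \cite{Ma} proved that they are of finite type. Mironov \cite{M3} found spectral data giving quasi-periodic {\bf HML}-immersions in terms of theta functions, and Hunter and McIntosh \cite{HM} classified the tori by spectral data. Tori with a circle symmetry were constructed in \cite{M2}, \cite{MS}. These descriptions do not tell which tori are embedded.

In the minimal case the answer was recently found by Luo, Ma and Yin \cite{LMY}: an embedded minimal Lagrangian torus in $\CP^2$ is congruent to $T[\frac13,\frac13,\frac13]$. For $n\ge3$, the main source of embedded {\bf HML}-submanifolds is the construction from intersections of real quadrics, due to Mironov \cite{M1} and Mironov and Panov \cite{MP}.

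We prove three results.
\begin{itemize}
\item An embedded {\bf HML}-torus in $\CP^2$ with any continuous symmetry is homogeneous (theorem 1).
\item Let $n\ge3$. Every torus $T(p)\subset\C^n$ or $T[p]\subset\CP^n$ for which no $n$ of the numbers $p_j$ coincide is Hamiltonian isotopic to a non-flat embedded {\bf HML}-torus (theorem 2). In $\C^n$ this covers all non-monotone product tori. For almost all $p$, the isotopy class contains infinitely many non-congruent tori of this kind (corollary 1).
\item For every $n\ge3$, there is a continuum of pairwise inequivalent embedded {\bf HML}-tori in $\CP^n$ that are {\it exotic}: no symplectomorphism takes any of them to a homogeneous torus (theorem 3).
\end{itemize}
We do not know of an earlier {\bf HML}-torus in $\CP^n$ that was shown to be exotic.

The construction is as follows. A Lagrangian submanifold of $\C^N$ invariant under an $(N-1)$-dimensional torus $G$ lies over a curve $\Gamma$ in a two-dimensional symplectic quotient, which in our case is a sphere. For special Lagrangian cones the resulting ordinary differential equations were studied by Joyce \cite{J}. The reduction for {\bf HML}-submanifolds is due to Dong \cite{D}. The equations are integrated on a spectral curve
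$$
 y^2=\Pi(t)-(bt+c)^2,
$$
where the polynomial $\Pi$ is determined by $G$ and the level of its moment map. So the solutions correspond to chords $s=bt+c$ of the oval $s^2=\Pi(t)$, and the closing of $\Gamma$ is governed by a single period $\Theta$.

The key point is lemma 3, which writes $\Theta$ as a sum of averages, one for each root of $\Pi$. In $\CP^2$ the polynomial $\Pi$ is cubic. The averages can then be compared, and the comparison forces a self-intersection. In higher dimensions we choose $G$ so that the quotient is a smooth sphere. The same formula shows that the closing defect is continuous on the set of all chords and changes sign (lemma 4), and every zero of the defect gives a simple curve (lemma 5). These curves bound discs of all possible areas, which allows us to prescribe the Hamiltonian isotopy class. The chord $b=c=0$ gives one of the embeddings of \cite{M1}, \cite{MP}; its curve bisects the sphere. To recognize exotic tori we use Chekanov's method of versal deformations \cite{C1}, in the way it is applied to lifts of curves in \cite{CS}, \cite{B}.

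Section 2 contains the equations and the formula for the period. Theorems 1 and 2 are proved in section 3. In section 4 we construct the exotic tori and show that the analogue of theorem 1 fails in $S^2\times S^2$.

Note that we do not obtain a full classification in $\CP^2$. Whether theorem 1 holds without the symmetry assumption remains open.

\section{Equations of invariant Hamiltonian-minimal Lagrangian tori}

We use the form $\omega=\sum dx_j\wedge dy_j$ on $\C^N$, so that a line in $\CP^{N-1}$ has area $\pi$. Let $L\subset\CP^{N-1}$ be Lagrangian, and let $\tilde L\subset S^{2N-1}$ be its preimage. Locally $\tilde L=\{e^{is}Z\}$, where $Z$ is a horizontal lift of $L$. The metric of $\tilde L$ is the product of $ds^2$ and the metric of $L$, and the two Lagrangian angles differ by $Ns+{\rm const}$. Hence $L$ is an {\bf HML}-submanifold if and only if $\tilde L\subset\C^N$ is one.

Fix a primitive vector $v\in\Z^N$ with entries of both signs, and let
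$$
 G=\{u\in U(1)^N:\ u_1^{v_1}\cdots u_N^{v_N}=1\}.
$$
This is a connected torus with Lie algebra $v^\perp$. Its moment map is constant on a connected $G$-invariant Lagrangian submanifold. Such a submanifold therefore lies in a set
$$
 M=\{z:\ |z_j|^2=p_j(t),\ j=1,\dots,N,\ \mbox{for some }t\},\qquad p_j(t)=a_j+v_jt.
$$
Here $t$ runs over the segment on which all $p_j(t)\ge0$. In the interior of the segment all $p_j(t)>0$, since a Lagrangian submanifold cannot lie in a complex hyperplane.

The quotient $S=M/G$ is a topological sphere whose {\it poles} correspond to the ends of the segment. Outside the poles it has coordinates $t$ and $\theta=\sum v_j\arg z_j$, and the reduced symplectic form is $\frac12dt\wedge d\theta$. The parallels $t={\rm const}$ are the images of the tori $T(p(t))$. If $\sum v_j=0$ and $\sum a_j=1$, then $M\subset S^{2N-1}$ and $G$ contains the Hopf circle, so everything descends to $\CP^{N-1}$. Put
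$$
 \Pi(t)=\prod_jp_j(t),\qquad F(t)=\sum_j\frac{v_j^2}{p_j(t)},\qquad
 \rho(t)=\Pi F=\sum_jv_j^2\prod_{k\ne j}p_k(t).
$$

\begin{lemma}
Let $\beta(x)$ be a real function, and let $w(x)$ be a solution of
\begin{equation}\label{ode}
 \dot w_j=iv_je^{i\beta}\prod_{k\ne j}\bar w_k,\qquad j=1,\dots,N,
\end{equation}
that starts in $M$. Then $w$ stays in $M$. Where $\rho>0$, the mapping $\varphi(x,u)=u\cdot w(x)$, $u\in G$, is a Lagrangian immersion. It is Hamiltonian-minimal if and only if $\ddot\beta=0$. Every compact connected $G$-invariant Lagrangian submanifold of $M\cap\{\rho>0\}$ is the image of such a mapping $\varphi$.
\end{lemma}

{\it Proof of lemma 1.} Put $W=e^{-i\beta}w_1\cdots w_N$. Then
\begin{equation}\label{ww}
 \bar w_j\dot w_j=iv_j\overline W.
\end{equation}
So $|w_j|^2=p_j(t(x))$ with $\dot t=2\,{\rm Im}\,W$. By (\ref{ww}), the vector $\dot w$ is Hermitian orthogonal to the tangent vectors $i\xi w=(i\xi_jw_j)$, $\xi\in v^\perp$, of the orbit. Also $|\dot w|^2=\rho$. For a basis $\xi^1,\dots,\xi^{N-1}$ of $v^\perp$, expansion along the first column gives
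$$
 \det(\dot w,i\xi^1w,\dots,i\xi^{N-1}w)=C\sum_jv_j\dot w_j\prod_{k\ne j}w_k=iCe^{i\beta}\rho
$$
with a constant $C\ne0$. Thus $\varphi$ is a Lagrangian immersion with Lagrangian angle $\beta(x)+\arg\det u+{\rm const}$. The induced metric is the sum of $\rho\,dx^2$ and an invariant metric on $G$ depending on $x$, and its volume density is a constant multiple of $\rho$. The Laplacian of the angle therefore equals $\ddot\beta/\rho$.

Conversely, take a trajectory orthogonal to the orbits in an invariant Lagrangian submanifold, parametrized so that $|\dot w|^2=\rho$. Its velocity lies in the Hermitian complement of the orbit. This complement is spanned by the vector $(v_j\prod_{k\ne j}\bar w_k)$, which gives (\ref{ode}). Lemma 1 is proven.

\medskip
From now on $\beta=2bx+\beta_0$, and $\Gamma$ denotes the projection of $w(x)$ to $S$. For $u\in G$, the curve $u\cdot w$ solves (\ref{ode}) with the same $b$. The value of $e^{i\beta}$ is determined by $w$ and the direction of $\dot w$. Consequently, if $\Gamma$ returns to a point with the same direction, it is a smooth closed curve.

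\begin{lemma}
There is a linear function $\ell(t)=bt+c$ such that, with $Q=\Pi-\ell^2$,
\begin{equation}\label{red}
 \dot t^2=4Q(t),\qquad \ddot t=2Q'(t),\qquad \dot\theta=\ell(t)F(t).
\end{equation}
Every $\ell$ for which $Q$ is positive somewhere on the segment occurs.
\end{lemma}

{\it Proof of lemma 2.} From (\ref{ode}), $\dot W=-2ibW+i\Pi'(t)$. The real part gives ${\rm Re}\,\dot W=b\dot t$, so ${\rm Re}\,W=\ell(t)$. The three equations follow from $|W|^2=\Pi$, from the imaginary part of $\dot W$, and from (\ref{ww}). The required value of $c$ is obtained by choosing $\beta_0$. Lemma 2 is proven.

\medskip
Complex conjugation of $w$ replaces $\ell$ by $-\ell$. Suppose that $t$ oscillates between simple roots $t_-<t_+$ of $Q$, and write
$$
 Q(t)=(t-t_-)(t_+-t)Q_1(t).
$$
The function $t(x)$ is even about each turning point. If the turning point is not a pole, the increment of $\theta$ is odd about it. The total change of $\theta$ over one period of $t$, not counting jumps at the poles, is
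$$
 \Theta=\int_{t_-}^{t_+}\frac{\ell F}{\sqrt Q}\,dt.
$$
For $e\notin[t_-,t_+]$ consider the probability measure
$$
 d\nu_e=\frac{\sqrt{(e-t_-)(e-t_+)}}{\pi\,|t-e|\sqrt{(t-t_-)(t_+-t)}}\,dt
$$
on $[t_-,t_+]$. For $v_j\ne0$ let $e_j$ be the root of $p_j(t)$, and put
$$
 q_j=\int\sqrt{\frac{Q_1(e_j)}{Q_1(t)}}\,d\nu_{e_j}(t).
$$
If $e_j=t_\pm$, then $\ell(e_j)=0$, and we put $q_j=0$.

\begin{lemma}
The period equals
$$
 \Theta=\pi\sum_{v_j\ne0}|v_j|\,q_j\sgn\ell(e_j)+b\Big(\sum_jv_j\Big)\int_{t_-}^{t_+}\frac{dt}{\sqrt Q}.
$$
\end{lemma}

{\it Proof of lemma 3.} On $(t_-,t_+)$ we have
$$
 \frac{v_j^2\,\ell(t)}{p_j(t)}=\frac{|v_j|\,\ell(e_j)}{|t-e_j|}+bv_j.
$$
Since $\Pi(e_j)=0$, we also have $\ell(e_j)^2=-Q(e_j)=(e_j-t_-)(e_j-t_+)Q_1(e_j)$. Substitute both identities in the integral defining $\Theta$. Lemma 3 is proven.

\section{Main theorems}

\subsection{Embedded tori in $\CP^2$}

\begin{theorem}
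Let $L\subset\CP^2$ be an embedded {\bf HML}-torus invariant under a non-trivial one-parameter group of isometries of $\CP^2$. Then $L$ is homogeneous.
\end{theorem}

{\it Proof of theorem 1.} The closure of the group is a torus preserving $L$, and we may take it diagonal. If it is two-dimensional, then $L$ lies in a level of its moment map and is homogeneous. Otherwise $\tilde L\subset M$ is invariant under a group $G$ with $N=3$ and $\sum v_j=0$.

Suppose that $v=(1,-1,0)$ up to order. Then all orbits in $M$ have the same volume, and $S$ is a round sphere on which $U(2)$ acts by rotations. The curve $\tilde L/G$ is critical for length under area-preserving deformations. It is therefore a circle, and $L$ is homogeneous.

In the remaining cases, after changing the sign of $v$ and the order of the coordinates,
$$
 v_1,v_2\ge1,\qquad v_3=-(v_1+v_2),\qquad e_2\le e_1<e_3.
$$
A non-trivial Killing field on a two-torus has no zeros, so two coordinates never vanish simultaneously on $\tilde L$. Suppose that $z_j=0$ at a point of $\tilde L$. The tangent space of $\tilde L$ there is the sum of the tangent space of the orbit and a real line in the $z_j$-axis. The stabilizer of the point multiplies $z_j$ by the roots of unity of order $|v_j|$. It preserves the orientation of $\tilde L$, because $G$ is connected. Hence $|v_j|=1$.

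Thus $z_3\ne0$ and $\rho>0$ on $\tilde L$, and $G$ acts freely on $\tilde L$. The quotient $\Gamma=\tilde L/G$ is a smooth simple closed curve satisfying (\ref{red}). We must show that $t$ is constant on it.

Suppose not, and let $[t_-,t_+]$ be the range of $t$. By the above, $e_2<t_-$ and $t_+<e_3$. The cubic $Q$ tends to $+\infty$ as $t\to-\infty$, and $Q(e_2)\le0$. So its third root $t_0$ satisfies
$$
 t_0\le e_2\le e_1\le t_-<t_+<e_3 .
$$
The roots $t_\pm$ are simple, and for $e_j\ne t_-$
$$
 q_j=\int\sqrt{\frac{e_j-t_0}{t-t_0}}\,d\nu_{e_j}(t).
$$
It follows that
\begin{equation}\label{qq}
 0\le q_1,q_2<1<q_3.
\end{equation}
If $e_1<t_-$, then also $q_2\le q_1$. Indeed, the integrand increases with $e_j$ and is non-increasing in $t$, and the density $d\nu_{e_1}/d\nu_{e_2}={\rm const}\cdot(t-e_2)/(t-e_1)$ is non-increasing.

We may assume that $\ell(t_+)>0$. On $(t_+,e_3]$ we have $\ell^2>\Pi\ge0$, so $\ell(e_3)>0$. With $\varepsilon_j=\sgn\ell(e_j)$, lemma 3 and (\ref{qq}) give
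\begin{equation}\label{est}
 \frac{\Theta}{\pi}=v_1(q_3+\varepsilon_1q_1)+v_2(q_3+\varepsilon_2q_2)\ge2q_3+\varepsilon_1q_1-q_2>0.
\end{equation}
Let $t(0)=t_+$ and $\theta(0)=0$, and let $X$ be the half-period of $t$. There are three cases.

{\bf 1)} $\ell(t_-)>0$. Then $\theta$ is increasing. A simple closed curve winds around the annulus at most once, so $\Theta\le2\pi$. On the other hand, $\ell^2\ge\Pi>0$ on $(e_1,t_-]$, so $\ell(e_1)\ge0$ and $\varepsilon_1q_1=q_1\ge q_2$. By (\ref{est}), $\Theta\ge2\pi q_3>2\pi$.

{\bf 2)} $\ell(t_-)<0$. On $[0,X]$ the function $\theta$ first increases and then decreases to $\theta(X)=\Theta/2>0$. Hence $\theta(x_0)=\theta(X)$ at some $x_0\in(0,X)$ with $\dot\theta(x_0)>0$. By the symmetry about $X$, the parameters $x_0$ and $2X-x_0$ give the same point of $\Gamma$. The two velocities are $(\pm\dot t(x_0),\dot\theta(x_0))$, so $\Gamma$ crosses itself.

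{\bf 3)} $\ell(t_-)=0$. Then $t_-=e_1$, and $\Gamma$ passes through the pole at $x=\pm X$. Between these moments $\theta$ increases from $-\Theta/2$ to $\Theta/2$. Smoothness of $\Gamma$ at the pole requires $\Theta\equiv\pi$ modulo $2\pi$. Simplicity requires $\Theta\le2\pi$, since $\theta(x_0)=\pi$ would give the same point at $\pm x_0$. So $\Theta=\pi$. But (\ref{est}) gives $\Theta\ge\pi(2q_3-q_2)>\pi$.

Each case is contradictory. Theorem 1 is proven.

\subsection{The periodicity problem for $n\ge3$}

In $\CP^n$ take $N=n+1$, $v=(1,1,-1,-1,0,\dots,0)$ and
\begin{equation}\label{line}
 p_1(t)=t,\quad p_2(t)=t+\alpha,\quad p_3(t)=m-t,\quad p_4(t)=m+\gamma-t,
\end{equation}
where $m,\alpha,\gamma>0$. In $\C^n$ take $N=n$, $v=(1,1,-1,0,\dots,0)$ and the same $p_1,p_2,p_3$. In both cases the other $p_j$ are positive constants, and $t\in[0,m]$. At each pole just one coordinate vanishes, and it has $|v_j|=1$. Hence $\rho>0$, the group $G$ acts freely on $M$, and $S$ is a smooth symplectic sphere of area $\pi m$.

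Let $F_\pm$ be the sum of $1/p_j$ over the indices with $v_j=\pm1$, and let $R=\sqrt\Pi$. Then $F=F_++F_-$ and
\begin{equation}\label{conc}
 \frac{2R'}{R}=F_+-F_-,\qquad -\frac{4R''}{R}=2\sum_{v_j\ne0}p_j^{-2}-(F_+-F_-)^2 .
\end{equation}
Each of $F_\pm$ has at most two terms, so $(F_+-F_-)^2<\max F_\pm^2\le2\sum_{v_j\ne0}p_j^{-2}$. Since $F_+$ has exactly two terms, $\sum_{v_j\ne0}p_j^{-2}<F_+^2+F_-^2$. Therefore
\begin{equation}\label{curv}
 0<-4R''/R<F^2\qquad\mbox{on }(0,m).
\end{equation}
Thus the oval $|s|\le R(t)$ is strictly convex, with vertical tangents at $t=0$ and $t=m$. The lines $s=bt+c$ that meet it form a strip
$$
 {\cal P}=\{(b,c):\ c_-(b)\le c\le c_+(b)\},
$$
where $c=c_+(b)$ gives the upper tangents and $c=c_-(b)$ the lower ones.

The function $R-|\ell|$ is strictly concave and non-positive at $0$ and $m$. Hence in the interior of $\cal P$ the polynomial $Q$ has exactly two roots $t_-<t_+$ in $[0,m]$. Both are simple; for a root at a pole this follows from $\Pi'\ne0$. On the boundary of $\cal P$ they merge into a double root in $(0,m)$. Throughout $\cal P$, the roots $t_\pm$ and the polynomial $Q_1$ depend continuously on $(b,c)$, and $Q_1>0$ on $[0,m]$. Also $\sgn\ell(t_-)=\sgn\ell(0)$ and $\sgn\ell(t_+)=\sgn\ell(m)$.

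Define
$$
 D=\Theta-\pi\big(\sgn\ell(0)+\sgn\ell(m)\big),\qquad
 A=\frac12\int_{t_-}^{t_+}\frac{t\,\ell F}{\sqrt Q}\,dt+\frac{\pi m}2\big(1-\sgn\ell(m)\big).
$$

\begin{lemma}
The functions $D$ and $A$ extend to continuous functions on $\cal P$. We have $D>0$ for $c=c_+(b)$ and $D<0$ for $c=c_-(b)$.
\end{lemma}

{\it Proof of lemma 4.} If $f$ is continuous near $[t_-,t_+]$, then $\int f\,dt/\sqrt Q$ is $\pi$ times the average of $f/\sqrt{Q_1}$ against the arcsine law on $[t_-,t_+]$. Such an average depends continuously on $(b,c)$. So only the terms $1/t$ and $1/(m-t)$ of $F$ need attention, and only as $\ell(0)\to0$ or $\ell(m)\to0$.

As in lemma 3, the first term contributes $\pi q_1\sgn\ell(0)$ to $\Theta$, up to a continuous function. When $\ell(0)\to0$ through non-zero values, $t_-\to0$ and the measure $\nu_0$ concentrates at $0$. Hence $q_1\to1$, and $(q_1-1)\sgn\ell(0)$ is continuous. The same holds at $m$. This proves the continuity of $D$. The continuity of $A$ follows because $tF-m/(m-t)$ is continuous on $[0,m]$.

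For an upper tangent, at the point of tangency $\ell=R$ and $Q_1=-RR''$. By (\ref{curv}),
$$
 \Theta=\frac{\pi RF}{\sqrt{-RR''}}=\frac{2\pi F}{\sqrt{-4R''/R}}>2\pi .
$$
So $D>0$ there. Finally, $D$ changes sign together with $\ell$. Lemma 4 is proven.

\begin{lemma}
If $D(b,c)=0$, then $\Gamma$ is a smooth simple closed curve. The disc in $S$ with oriented boundary $\Gamma$ has area $A(b,c)$.
\end{lemma}

{\it Proof of lemma 5.} Consider one period of $t$. If $\ell(0)\ell(m)>0$, then $\theta$ changes monotonically by $\pm2\pi$, and $\Gamma$ is a graph over a parallel. If exactly one of $\ell(0)$, $\ell(m)$ vanishes, then $\theta$ changes monotonically by $\pm\pi$ between two passages through the pole. This arc is simple and returns to the pole with its initial direction. If $\ell\equiv0$, then $\Gamma$ consists of two opposite meridians.

Now let $\ell(0)\ell(m)<0$. Then $\Theta=0$, the curve closes, and $\ell$ has a zero $t_*\in(t_-,t_+)$. Take $\theta=0$ at the turning points. The curve consists of the points $(t,\pm\vartheta(t))$, $t\in[t_-,t_+]$, where $\vartheta(t_\pm)=0$, and $\vartheta$ increases up to $t_*$ and then decreases. It is simple if $\vartheta(t_*)<\pi$. With $h=|\ell|/R$, equations (\ref{red}) give
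\begin{equation}\label{width}
 \vartheta(t_*)=\int_{t_*}^{t_+}\frac{Fh\,dt}{2\sqrt{1-h^2}}=\int_{t_-}^{t_*}\frac{Fh\,dt}{2\sqrt{1-h^2}} .
\end{equation}

Suppose that $t_*\ge m/3$. For $t_*<t<m$ we have $t-t_*\le2t/3$, and so $4/(t-t_*)\ge6/t\ge3F_+$. By (\ref{conc}),
$$
 \frac{4h'}h=\frac4{t-t_*}-2F_++2F_->F.
$$
Since $h(t_*)=0$ and $h(t_+)=1$, the first integral in (\ref{width}) is less than
$$
 2\int_0^1\frac{dh}{\sqrt{1-h^2}}=\pi.
$$
If $t_*\le2m/3$, then in the same way $4/(t_*-t)\ge6/(m-t)\ge3F_-$ for $0<t<t_*$. Hence $-4h'/h>F$, and the second integral is less than $\pi$. One of the two conditions always holds, so $\Gamma$ is simple.

The upper pole lies outside the disc, on its boundary, or inside it according as $\ell(m)$ is positive, zero or negative. The formula for the area is then Stokes' theorem for the form $\frac12t\,d\theta$. Lemma 5 is proven.

\subsection{Hamiltonian isotopy classes}

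\begin{theorem}
Let $n\ge3$, and let $T$ be a torus $T(p)\subset\C^n$ or $T[p]\subset\CP^n$ such that no $n$ of the numbers $p_j$ coincide. Then $T$ is Hamiltonian isotopic to an embedded {\bf HML}-torus that is not flat, and hence not homogeneous.
\end{theorem}

{\it Proof of theorem 2.} Renumber the coordinates so that $p_1<p_2$ and, in the case of $\CP^n$, also $p_3<p_4$. The latter is possible because, in increasing order, the first number is less than the $n$-th and the second is less than the $(n+1)$-st. Take in (\ref{line})
$$
 m=p_1+p_3,\qquad \alpha=p_2-p_1,\qquad \gamma=p_4-p_3 .
$$
Then $T$ lies over the parallel $t=p_1$, which bounds a disc of area $\pi p_1\in(0,\pi m)$.

Let $B>0$. The part $|b|\le B$ of $\cal P$ is a topological rectangle. By lemma 4, $D$ has opposite signs on two of its opposite sides. Hence the set $\{D=0\}$ contains a connected subset $K_B$ joining the sides $b=B$ and $b=-B$.

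We estimate $A$ at a zero of $D$ with $b=B$. Let $R_0=\max R$, so that $|\ell|\le R_0$ on $[t_-,t_+]$. The disc of lemma 5 misses the cap $\{t>t_+\}$ if $\ell(m)>0$, and it misses the cap $\{t<t_-\}$ if $\ell(0)<0$. There are three possibilities.
\begin{itemize}
\item If $\ell(0)\ge0$, the disc lies in $\{t\le t_+\}$, and $t_+\le R_0/B$.
\item If $\ell(m)\le0$, it lies in $\{t\ge t_-\}$, and $m-t_-\le R_0/B$.
\item Otherwise it lies in $\{t_-\le t\le t_+\}$, and $t_+-t_-\le2R_0/B$.
\end{itemize}
In each case $A\le2\pi R_0/B$. Since $A(-b,-c)=\pi m-A(b,c)$, at a zero of $D$ with $b=-B$ we have $A\ge\pi m-2\pi R_0/B$. For large $B$, the continuous function $A$ therefore takes the value $\pi p_1$ on $K_B$.

Let $\Gamma$ be the corresponding curve. By lemma 5, its preimage in $M$ is a principal $G$-bundle over an embedded circle. This preimage, or its Hopf projection in the case of $\CP^n$, is an embedded torus $L$. By lemma 1 it is an {\bf HML}-torus.

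Two simple closed curves on $S$ bounding discs of the same area are Hamiltonian isotopic. Pull back to $M$ the Hamiltonian of an isotopy from the parallel to $\Gamma$, and extend it to a $G$-invariant function on $\C^N$ with compact support. Its flow preserves $M$ and covers the isotopy of $S$. In the projective case it descends to $\CP^n$. So $T$ is Hamiltonian isotopic to $L$.

By lemma 4, the zeros of $D$ lie in the interior of $\cal P$, so $t$ is not constant on $L$. The vector $(1,-1,0,\dots,0)\in v^\perp$ generates a Killing field on $L$. Its squared length is $2t+\alpha$ in $\C^n$ and $2t+\alpha-\alpha^2$ in $\CP^n$. Killing fields of a flat torus have constant length, so $L$ is not flat. Theorem 2 is proven.

\begin{corollary}
For $n\ge3$ and almost all $p$, the Hamiltonian isotopy class of $T(p)\subset\C^n$ or $T[p]\subset\CP^n$ contains infinitely many pairwise non-congruent non-flat embedded {\bf HML}-tori.
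\end{corollary}

{\it Proof of corollary 1.} We may assume that $d_j=p_j-p_1>0$ for $j>1$. In the projective case we also assume that $d_3/d_4$ is irrational and less than $1$. The parallels $t=p_1$ and $t=m-p_1$ bound discs of the same area. After interchanging $z_1$ and $z_3$, this shows that the isotopy class is preserved by the substitution
$$
 d_2\mapsto d_2+d_3\ \mbox{ in }\C^n,\qquad (d_2,d_4)\mapsto(d_2+d_3,\,d_4-d_3)\ \mbox{ in }\CP^n .
$$
In $\C^n$ this equivalence is due to Chekanov \cite{C1}. Repeat the substitution, in $\CP^n$ interchanging $z_3$ and $z_4$ when needed. Theorem 2 gives tori $L_1,L_2,\dots$ in the same class with strictly increasing $\alpha$. In $\C^n$ their diameters tend to infinity.

In $\CP^n$, the image of $G$ is a maximal torus in the group of isometries preserving $L_k$, since $L_k$ is not homogeneous. A congruence between two of the tori can thus be chosen to normalize this image. It then permutes the fixed points of $G$, which are the coordinate points, and so it permutes the functions $|z_j|^2$. Congruent tori therefore have the same line (\ref{line}) up to a permutation of coordinates. Hence each congruence class contains only finitely many $L_k$. Corollary 1 is proven.

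\section{Examples}

\subsection{Singular quotients: exotic {\bf HML}-tori}

When $\alpha=\gamma=0$ in (\ref{line}), the poles of $S$ are singular, and the isotopy used in theorem 2 cannot cross them. This leads to new isotopy classes.

\begin{theorem}
Let $n\ge3$. For every $a\in(0,\frac1{n+1})$ there is an embedded {\bf HML}-torus $L_a\subset\CP^n$ such that no symplectomorphism of $\CP^n$ takes $L_a$ to a homogeneous torus, or to $L_{a'}$ with $a'\ne a$.
\end{theorem}

{\it Proof of theorem 3.} Take $v=(1,1,-1,-1,0,\dots,0)$ and
$$
 p_1=p_2=t,\qquad p_3=p_4=m-t,\qquad p_5=\dots=p_{n+1}=a,
$$
where $2m+(n-3)a=1$. Put $d=m-2a$. Then
\begin{equation}\label{dd}
 2d=1-(n+1)a>0.
\end{equation}

{\bf 1)} We construct the torus. Let $\ell=b(t-m/2)$ with $b>0$. Here $R={\rm const}\cdot t(m-t)$, so $t$ oscillates between two simple roots in $(0,m)$ that are symmetric about $m/2$. The functions $F$ and $Q$ are even about $m/2$, and $\ell$ is odd. Hence $\Theta=0$. The estimate of (\ref{width}) used only $F_+\le2/t$ and $F_-\le2/(m-t)$, which still hold. So $\Gamma=\{(t,\pm\vartheta(t))\}$ is a simple closed curve. It bounds a disc $\Delta$ that contains neither pole and has area
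$$
 A(b)=\int_{t_-}^{t_+}\vartheta\,dt\le\pi(t_+-t_-).
$$
This area is continuous in $b$ and tends to $0$ as $b\to\infty$.

For $t\in[m/2,t_+]$ we have
$$
 \vartheta(t)=\int_t^{t_+}\kappa\,d(\arcsin h),\qquad
 \kappa(s)=\frac{Fh}{2h'}=\frac{\frac1s+\frac1{m-s}}{\frac1{s-m/2}-\frac1s+\frac1{m-s}} .
$$
The function $\kappa$ is independent of $b$ and continuous on $[m/2,m]$, with $\kappa(m)=1$. As $b\to0$, we have $t_+\to m$ and $h\to0$ locally uniformly on $[m/2,m)$, while $h(t_+)=1$. Hence $\vartheta(t)\to\pi/2$. By symmetry this holds on all of $(0,m)$, and so $A(b)\to\pi m/2>\pi a$.

Choose $b$ with $A(b)=\pi a$, and let $L_a\subset\CP^n$ be the torus over $\Gamma$. The group $G$ acts freely outside the poles, so $L_a$ is an embedded {\bf HML}-torus.

{\bf 2)} We find the areas of the discs of Maslov index zero. The isomorphism $\pi_2(\CP^n,L_a)\cong\pi_1(\tilde L_a)=\pi_2(\C^{n+1},\tilde L_a)$ preserves the area and the Maslov index $\mu$. This group is generated by a lift of $\Delta$ to $M$ and by the orbits of the circles $\xi\in v^\perp\cap\Z^{n+1}$. The lift has area $\pi a$ and $\mu=2$. An orbit has area $\pi\sum\xi_jp_j(t)$, which is independent of $t$, and $\mu=2\sum\xi_j$. Evaluating at $t=a$, we see that on the orbit
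$$
 \mbox{area}-\frac{\pi a}2\mu=\pi d\,(\xi_3+\xi_4),
$$
while on the lift this difference is zero. Thus every class with $\mu=0$ has area in $\pi d\,\Z$.

{\bf 3)} We find the displacement energy $E$ of the tori near $L_a$. The Lagrangian tori $C^1$-close to a Lagrangian torus $L$ are graphs of closed 1-forms, and cohomologous forms give Hamiltonian isotopic tori. So $E$ defines a germ of a function at $0\in H^1(L;\R)$. A symplectomorphism identifies these germs by a linear isomorphism \cite{C1}.

If the numbers $r_j$ are not all equal, then
\begin{equation}\label{en}
 E(T[r])=\pi\min_jr_j .
\end{equation}
We recall why. By Chekanov's theorem \cite{C2}, $E$ is at least the least area of a non-constant holomorphic sphere or holomorphic disc with boundary on the torus. These areas have the form $\pi\sum k_jr_j$, where $k_j\ge0$ are the intersection numbers with the coordinate hyperplanes. Conversely, let $r_1=\min r_j<r_2$. In the quotient for $v=(1,-1,0,\dots,0)$ the torus bounds a disc of area $\pi r_1$, which is less than half the total area. This disc is displaced with energy arbitrarily close to $\pi r_1$, and the displacement lifts to $\CP^n$.

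Now perturb $L_a$. Take small $\alpha,\gamma$ of either sign in (\ref{line}), take $p_j=a_j$ close to $a$ for $j\ge5$, and adjust $m$ so that $\sum p_j=1$. In the coordinates $(t,\theta)$, take a curve close to $\Gamma$ bounding area $\pi a_0$. The areas of the generators in step 2 are affine functions of the $n$ parameters $\alpha,\gamma,a_0,a_5,\dots,a_{n+1}$ and determine them. So these parameters are affine coordinates on $H^1(L_a;\R)$.

If $\alpha\gamma\ne0$, the quotient is smooth. As in theorem 2, the perturbed torus is then Hamiltonian isotopic to
$$
 T[a_0,\ a_0+|\alpha|,\ r_3,\ r_4,\ a_5,\dots,a_{n+1}],
$$
where $r_3,r_4$ are close to $a+d$. By (\ref{en}), on an open dense set the germ of $L_a$ equals
\begin{equation}\label{germ}
 \pi\min(a_0,a_5,\dots,a_{n+1}).
\end{equation}
The value of this function at the origin is $\pi a$. Hence the tori $L_a$ are pairwise inequivalent.

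{\bf 4)} Suppose that a symplectomorphism takes $L_a$ to $T[r]$. By (\ref{en}), on an open dense set the germ of $T[r]$ is a piecewise affine function with value $\pi\min r_j$ at the origin. It has as many affine pieces as $r$ has minimal entries. Comparison with (\ref{germ}) shows that exactly $n-2$ of the $n+1$ numbers $r_j$ equal $a$, and that the other three are larger.

Each number $\pi(r_j-a)$ is the area of a class of Maslov index zero, namely the difference of two coordinate discs. By step 2, each of the three positive differences $r_j-a$ is at least $d$. But by (\ref{dd}) their sum is $2d$. This contradiction proves theorem 3.

\subsection{Embedded tori in $S^2\times S^2$}

Theorem 1 does not extend to all homogeneous K\"ahler--Einstein surfaces.

\begin{corollary}
In the product of two round spheres of equal radii, every product of two round circles that are not both great circles is Hamiltonian isotopic to a non-flat embedded {\bf HML}-torus with a circle symmetry.
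\end{corollary}

{\it Proof of corollary 2.} Up to scale, $S^2\times S^2$ is the quotient of
$$
 \{|z_1|^2+|z_4|^2=|z_2|^2+|z_3|^2=1/2\}\subset\C^4
$$
by the two Hopf circles. Both circles lie in the group $G$ with $v=(1,1,-1,-1)$. After rotating the spheres, the given torus is the image of some $T(p)$ with $p_1<p_2$, and then $p_3<p_4$.

The proof of theorem 2 gives a $G$-invariant embedded {\bf HML}-torus in $\C^4$, together with a $G$-equivariant Hamiltonian isotopy from $T(p)$ that preserves $M$. Both descend to $S^2\times S^2$. The fibres of the quotient map have constant area, and Hamiltonian deformations lift to $\C^4$. Hence the resulting torus is an {\bf HML}-torus. The Killing field generated by $(1,-1,0,0)$ has squared length $2p_1(t)p_4(t)+2p_2(t)p_3(t)$. This is not constant, so the torus is not flat. Corollary 2 is proven.

\end{document}
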